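\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\title{Word maps and homeomorphisms of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a word in a free group defines a surjective map on the group of orientation preserving homeomorphisms of $S^n$, $n\geq 2$, if and only if it is not a proper power. For $n\geq 3$ we also show that such a word takes as a value, on smooth arguments, every diffeomorphism isotopic to the identity, except possibly the periodic ones of order at most nine.
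\end{abstract}

\maketitle

\section{Introduction}

An element $w$ of the free group $F_d$ defines, by substitution, a \emph{word map} $\cG^d\to\cG$ on any group $\cG$. We call the elements of its image the \emph{values} of $w$, and we call $w$ \emph{universal} for $\cG$ if every element is a value. We study the problem of finding the universal words of the homeomorphism and diffeomorphism groups of spheres.

The model case is the symmetric group of an infinite set. Silberger \cite{Si} asked whether the only words which fail to be universal there are the \emph{proper powers}, that is, the words $v^m$ with $m\geq 2$ (the trivial word is one of them). The answer is affirmative, by work of Mycielski, Lyndon and Dougherty--Mycielski \cite{My,Ly,DM}. These proofs build the unknown permutations a few points at a time, which cannot be done for homeomorphisms of a compact connected space. For spheres, Tsuboi \cite{Ts2} proved that the commutator is universal for the group $\Homeo_+(S^n)$ of orientation preserving homeomorphisms. To our knowledge the case of a general word was open.

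\subsection{Statements}

Our first result solves the problem in the topological category.

\begin{thmintro}\label{teoA}
Let $n\geq 2$. A word is universal for $\Homeo_+(S^n)$ if and only if it is not a proper power.
\end{thmintro}

The solutions produced for Theorem \ref{teoA} come from an infinite process and need not be differentiable, even if the prescribed value is. In dimension at least three we can replace this process by a finite one. Let $\Diff_0(S^n)$ be the group of $C^\infty$ diffeomorphisms smoothly isotopic to the identity.

\begin{thmintro}\label{teoB}
Let $n\geq 3$ and let $w$ be a word which is not a proper power. Then every element of $\Diff_0(S^n)$ whose order is infinite or at least $10$ is a value of $w$ in $\Diff_0(S^n)$. In contrast, every proper power omits an element of infinite order.
\end{thmintro}

No hypothesis is made on the dynamics of the prescribed value other than the one on its order. Theorem \ref{teoB} falls short of a full smooth version of Theorem \ref{teoA}: we do not decide the case of periodic diffeomorphisms of orders $2$ to $9$, nor the case $n=2$. See \S\ref{s.further}.

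\subsection{Idea of proof}

The difficulty in solving $w=f$ is that an unknown appears several times in $w$. Correcting it at one occurrence creates errors at all the others. We proceed in three steps.

\begin{enumerate}
\item An invariant order on the one-relator group $\langle F_d\mid w\rangle$ gives a lowest and a highest position in the word. We represent this order by radial maps of the sphere. A correction at the lowest position then creates errors only in a ball $B$ around one pole, and a correction at the highest position only in a ball $Z$ around the other pole. Under a displacement condition, these errors are disjoint copies of the correction and of its inverse.
\item In the topological case we conjugate $f$ so that both $f$ and $f^{-1}$ send $B$ and $Z$ to very small balls. An error in $B$ is then corrected at the highest position, an error in $Z$ at the lowest one, and the process converges.
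\item In the smooth case we make corrections in mutually inverse pairs and arrange that the orbits of $f$ join the errors they create. These errors disappear after a conjugacy. A fixed finite number of pairs suffices because compactly supported diffeomorphisms of $\R^n$ have bounded commutator length.
\end{enumerate}

\subsection{Context and comments}

Universal words have been studied for other large transformation groups, for instance for order automorphisms of the line \cite{AH} and for automorphisms of the random graph \cite{DT}. Compact Lie groups behave very differently: by Thom \cite{Th}, there are nontrivial words all of whose values in a given such group are close to the identity. Thus one cannot hope to solve $w=f$ by rotations, even when $f$ is a rotation.

Pushing an error towards a point by an infinite iteration is an idea of Anderson \cite{An}, and strongly attracting and repelling balls are the main tool of \cite{Ts2}. The use of an order to select extreme positions in a relator comes from one-relator group theory, see Duncan--Howie \cite{DH}. The ordered configuration in \S\ref{s.model} is essentially a \emph{stacking} in the sense of Louder--Wilton \cite{LW}. In the smooth category, Burago--Ivanov--Polterovich \cite{BIP} and Tsuboi \cite{Ts1} bounded the commutator length of $\Diff_0(S^n)$. We use their bound for $\R^n$, and Lemma \ref{l.chain} is a standard device in those works.

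\subsection{Organization of the paper}

The results we quote are listed in \S\ref{s.prelim}, where we also dispose of proper powers. Step (i) is carried out in \S\ref{s.model} and \S\ref{s.variation}, for both categories at once. Theorem \ref{teoA} is proved in \S\ref{s.homeo} and Theorem \ref{teoB} in \S\ref{s.diff}. These two sections are independent of each other.

\section{Preliminaries}\label{s.prelim}

Throughout, $n\geq 2$ and $\cG$ is either $\Homeo_+(S^n)$ or $\Diff_0(S^n)$. Products of maps are compositions, read from right to left, and $[a,b]=aba^{-1}b^{-1}$. A map is \emph{supported in} a set if it is the identity outside that set. Maps supported in disjoint sets commute. If $\iota$ is an embedding and $s$ is supported in its domain, $\iota s\iota^{-1}$ is extended by the identity. Lipschitz constants refer to the round metric.

The set of values of $w$ is invariant under conjugation by orientation preserving homeomorphisms (respectively, diffeomorphisms). It does not change if $w$ is replaced by a conjugate word.

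\subsection{One-relator groups}

\begin{teo}\label{t.onerel}
Let $w\in F_d$ be cyclically reduced and not a proper power, and let $G=\langle F_d\mid w\rangle$. Then:
\begin{enumerate}
\item $G$ has a total order invariant under left multiplication;
\item no proper nonempty subword of $w$ is trivial in $G$.
\end{enumerate}
\end{teo}

The group $G$ is locally indicable by Brodski\u{\i} \cite{Br} and Howie \cite{Ho}, so (i) follows from Burns--Hale \cite{BH}. Item (ii) is due to Weinbaum \cite{We}.

\subsection{Balls in manifolds}

All embeddings of closed $n$-balls below preserve orientation and extend to embeddings of larger open balls.

\begin{teo}[Disc theorem]\label{t.disc}
Let $M$ be a connected oriented manifold without boundary, of dimension $n\geq 2$. Let $\phi_1,\dots,\phi_k$ and $\psi_1,\dots,\psi_k$ be two families of embeddings of a closed $n$-ball in $M$, each family having pairwise disjoint images. Then there is a compactly supported homeomorphism $h$ of $M$ with $h\phi_i=\psi_i$ for all $i$. If $M$ and the embeddings are smooth, $h$ can be taken to be a diffeomorphism isotopic to the identity with compact support.
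\end{teo}

The smooth case is in \cite{Pa}. The topological case is a standard consequence of the annulus and stable homeomorphism theorems, which are classical for $n\leq 3$ and due to Kirby \cite{Ki} and Quinn \cite{Qu} in higher dimensions.

The next two statements are only used for Theorem \ref{teoB}.

\begin{teo}\label{t.twocomm}
Let $E\subset S^n$ be a smooth closed ball and let $r\in\Diff_0(S^n)$ have compact support in $\Int E$. Then $r=[a,b][c,d]$, where $a,b,c,d\in\Diff_0(S^n)$ have compact support in $\Int E$.
\end{teo}

Indeed, restriction to the complementary ball is a fibration of the orientation preserving diffeomorphism group over a space homotopy equivalent to $\mathrm{SO}(n+1)$, and the rotations split it. So $r$ is isotopic to the identity with compact support in $\Int E\cong\R^n$. The group of such diffeomorphisms is perfect \cite{Thu} and each of its elements is a product of two commutators \cite{BIP,Ts1}.

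\begin{teo}[\cite{BK}]\label{t.BK}
An orientation preserving homeomorphism $g$ of $S^n$ leaves invariant every connected component of $S^n\setminus\Fix(g)$.
\end{teo}

\subsection{Proper powers}

\begin{prop}\label{p.powers}
For every prime $p$ there is $f\in\Diff_0(S^n)$, of infinite order, which is not the $p$-th power of any homeomorphism.
\end{prop}

\begin{proof}
Let $\rho$ be a rotation of order $p$, and $U$ an open ball such that $U,\rho U,\dots,\rho^{p-1}U$ have disjoint closures. Take $\varphi\in\Diff_0(S^n)$ supported in $U$ and without periodic points in $U$, and put $f=\rho\varphi$. The set of points moved by $f^p$ is $\bigcup_i\rho^iU$. It has $p$ components, which $f$ permutes cyclically. If $f=g^p$, then $g$ commutes with $f^p$ and so permutes these components. The induced permutation has order $p^2$, which is impossible on $p$ letters.
\end{proof}

All values of $v^m$ are $p$-th powers when $p$ divides $m$. So Proposition \ref{p.powers} proves the assertions about proper powers in Theorems \ref{teoA} and \ref{teoB}.

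From now on $w$ is cyclically reduced and not a proper power. We write
$$w=\ell_L\cdots\ell_2\ell_1,$$
where each \emph{letter} $\ell_i$ is a generator or the inverse of one. We assume $L\geq 2$, since a single letter is clearly universal.

\section{A radial model for the word}\label{s.model}

Identify $S^n$ minus two poles with $\R\times S^{n-1}$. A \emph{radial map} is a diffeomorphism $(t,\theta)\mapsto(\rho(t),\theta)$, where $\rho$ is a compactly supported diffeomorphism of $\R$. Radial maps lie in $\Diff_0(S^n)$. We decompose
$$S^n=B\sqcup A\sqcup Z,\qquad B=\{t\leq 0\},\quad A=\{0<t<1\},\quad Z=\{t\geq 1\},$$
where the closed balls $B$ and $Z$ include the poles. The images of $A$ by radial maps are called \emph{shells}.

\begin{prop}\label{p.model}
To each $\sigma\in\cG$ which is the identity on $Z$ and each $\tau\in\cG$ which is the identity on $B$ one can associate maps $J_B(\sigma)$ and $J_Z(\tau)$ in $\cG$, supported in $B$ and $Z$ respectively, such that
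$$J_Z(\tau)\,\tau\,\sigma\,J_B(\sigma)$$
is a value of $w$ in $\cG$. Moreover,
\begin{equation}\label{e.J}
J_B(\sigma)=P\,(Q_m\sigma^{\eps_m}Q_m^{-1})\cdots(Q_1\sigma^{\eps_1}Q_1^{-1}),
\end{equation}
where $m\geq 0$, the signs $\eps_j=\pm1$ and the radial maps $P,Q_j$ do not depend on $\sigma$, and the shells $Q_jA$ are pairwise disjoint and contained in $\Int B$. There is a formula of the same form for $J_Z(\tau)$, with shells in $\Int Z$.
\end{prop}

\begin{proof}
We first represent an order on $G=\langle F_d\mid w\rangle$ by radial maps, and then insert $\sigma$ and $\tau$ at the two extreme positions.

\smallskip\noindent\textbf{Ordering the positions.}
Let $g_i\in G$ be the image of $\ell_i\cdots\ell_1$, so that $g_0=g_L=1$. By Theorem \ref{t.onerel}, the elements $g_0,\dots,g_{L-1}$ are distinct and $G$ has a left invariant order. Suppose $g_\nu$ is the least of them. A cyclic permutation of $w$ replaces the $g_i$ by the $g_ig_\nu^{-1}$. We make this permutation, and use the left invariant order in which $\gamma$ precedes $\gamma'$ when $\gamma g_\nu<\gamma'g_\nu$. Thus we may assume that $1$ is the least of the $g_i$. Let $g_k$ be the greatest, so $0<k<L$.

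Consider the finite set
$$\Gamma=\{g_hg_i^{-1}g_j:\ 0\leq h,i,j\leq L\}.$$
Choose disjoint closed unit intervals $I_\gamma\subset\R$, for $\gamma\in\Gamma$, placed in the order of $\Gamma$ and with $I_1=[0,1]$. Put $A_\gamma=\Int I_\gamma\times S^{n-1}$. Left multiplication is increasing. So for each generator $\ell$ there is a radial map $R_\ell$ which sends $A_\gamma$ to $A_{\ell\gamma}$ by a translation whenever $\gamma,\ell\gamma\in\Gamma$. Set $R_{\ell^{-1}}=R_\ell^{-1}$, and
$$R_i=R_{\ell_i}\cdots R_{\ell_1},\qquad R_0=\id.$$
If $\gamma=g_i^{-1}g_j$, then $g_h\gamma\in\Gamma$ for all $h$. Therefore
\begin{equation}\label{e.shells}
R_h \text{ sends } A_{g_i^{-1}g_j} \text{ to } A_{g_hg_i^{-1}g_j} \text{ by a translation.}
\end{equation}
In particular, $R_L$ is the identity on each $A_{g_i^{-1}g_j}$, and so on $\overline A$. We write $R_L=R^-R^+$, with $R^-$ and $R^+$ radial and supported in $B$ and $Z$ respectively.

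\smallskip\noindent\textbf{The substitution.}
Let $\hat\tau=R_k\tau R_k^{-1}$. It is the identity below the shell $A_{g_k}$, which lies above $A$, so it commutes with $\sigma$. For a letter $\ell$, let $D_\ell$ be the product of a factor $\sigma$, present if $\ell=\ell_1$, and a factor $\hat\tau$, present if $\ell=\ell_{k+1}$. We substitute
$$\ell\ \longmapsto\ D_{\ell^{-1}}^{-1}\,R_\ell\,D_\ell.$$
Inverse letters receive inverse maps, so this gives a value $W$ of $w$. Moving the radial maps to the left, we get
$$W=R_L\prod_{i=L}^{0}R_i^{-1}\Big(D_{\ell_{i+1}}\,D_{\ell_i^{-1}}^{-1}\Big)R_i,$$
where the undefined factors for $i=0$ and $i=L$ are omitted.

Since $w$ is reduced, the $i$-th term contains at most one factor $\sigma_i^{\pm1}$ and at most one factor $\tau_i^{\pm1}$, where
$$\sigma_i=R_i^{-1}\sigma R_i,\qquad \tau_i=R_i^{-1}R_k\,\tau\,R_k^{-1}R_i.$$
The factors $\sigma_0=\sigma$ and $\tau_k=\tau$ occur, with exponent $+1$. Since $w$ is cyclically reduced, $\sigma_L$ does not occur, and $\tau_0$ and $\tau_L$ do not both occur.

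By \eqref{e.shells} we have $R_i^{-1}A=A_{g_i^{-1}}$ and $R_i^{-1}R_kA=A_{g_i^{-1}g_k}$. For $0<i<L$ we have $g_i>1$, so the first of these shells lies below $A$ and $\sigma_i$ is supported in $B$. For $i\neq k$ we have $g_i<g_k$, so the second lies above $A$ and $\tau_i$ is supported in $Z$. The $g_i$ are distinct except for $g_0=g_L$, so the shells of the factors $\sigma_i$ which occur are pairwise disjoint. The same holds for the $\tau_i$.

\smallskip\noindent\textbf{Collecting the terms.}
Let $\Sigma$ be the ordered product of the factors $\sigma_i^{\pm1}$ with $i>0$. Let $T_1$ and $T_2$ be the ordered products of the factors $\tau_i^{\pm1}$ with $i<k$ and $i>k$. A map supported in $B$ commutes with $\tau$ and all the $\tau_i$, and a map supported in $Z$ commutes with $\sigma$ and all the $\sigma_i$. Hence
$$W=(R^-\Sigma)\,R^+T_2\,\tau\,\sigma\,T_1 .$$
Define $J_B(\sigma)=R^-\Sigma$ and $J_Z(\tau)=T_1R^+T_2$. Conjugating first by $T_1$ and then by $J_B(\sigma)^{-1}$ turns $W$ into $J_Z(\tau)\tau\sigma J_B(\sigma)$.

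By construction $J_B(\sigma)$ has the form \eqref{e.J}. For $J_Z(\tau)$, move $R^+$ to the left of $T_1$. This conjugates the factors of $T_1$ by a radial map which is the identity on their shells, so the shells do not change.
\end{proof}

\section{The errors created by a correction}\label{s.variation}

Let $\sigma\in\cG$ be the identity on $Z$. We say that $\sigma$ is \emph{displacing} if
$$\sigma(B)\subset A\qquad\text{and}\qquad\sigma^{-1}(B)\subset A.$$
In this case we put $\Omega(\sigma)=A\setminus\sigma^{-1}(B)$. It is the set of points of $A$ whose image is again in $A$. The next result computes the effect on $J_B$ of a correction made in this set.

\begin{prop}\label{p.variation}
Let $\sigma$ be displacing. There are orientation preserving embeddings $\iota_1,\dots,\iota_m:\Omega(\sigma)\to\Int B$, with pairwise disjoint images and smooth if $\sigma$ is smooth, such that for every $s\in\cG$ supported in $\Omega(\sigma)$,
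\begin{equation}\label{e.variation}
J_B(\sigma s)=J_B(\sigma)\prod_{j=1}^m\iota_j\,s^{\eps_j}\,\iota_j^{-1}.
\end{equation}
Moreover, there is $C\geq1$, depending only on the radial maps in \eqref{e.J}, with the following property. If $\sigma$ and $\sigma^{-1}$ are $1$-Lipschitz on $B$, and $\sigma$ is the identity on $U\subset\Omega(\sigma)$, then $\iota_j$ and $J_B(\sigma)\iota_j$ are $C$-Lipschitz on $U$.
\end{prop}

\begin{proof}
Write $\Omega=\Omega(\sigma)$, and
$$C_j=Q_j\sigma^{\eps_j}Q_j^{-1},\qquad A^j=Q_jA,\qquad B^j=Q_jB.$$
Let $C_j'$ be the map obtained from $C_j$ on replacing $\sigma$ by $\sigma s$. As $s$ is the identity on $B\cup\sigma^{-1}B$, the maps $C_j^{\pm1}$ and $(C_j')^{\pm1}$ agree on $B^j$. All of them are the identity on $Q_jZ$.

\begin{claim}\label{c.once}
Apply successively $C_{j+1},\dots,C_m$ to the shell $A^j$. Then:
\begin{enumerate}
\item just before $C_h$ is applied, the image is contained in a single shell $A^i$ with $j\leq i<h$, and the final image is contained in one of the shells;
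\item on that image, $C_h$ is either the identity or the restriction of $C_h|_{B^h}$;
\item the same composition on $A^j$ is obtained using the maps $C_h'$.
\end{enumerate}
The analogous statements hold for $C_{j-1}^{-1},\dots,C_1^{-1}$.
\end{claim}

\begin{proof}
For $i\neq h$, the shell $A^i$ lies either above or below $A^h$. In the first case $C_h^{\pm1}$ is the identity on it. In the second case it lies in $B^h$, and $C_h^{\pm1}$ sends it into $A^h$ because $\sigma$ is displacing. In both cases $C_h^{\pm1}=(C_h')^{\pm1}$ on $A^i$. The claim follows by induction.
\end{proof}

Define on $\Omega$
$$\iota_j=\begin{cases}(C_{j-1}\cdots C_1)^{-1}\,Q_j&\text{if }\eps_j=1,\\[2pt] (C_{j-1}\cdots C_1)^{-1}\,Q_j\,\sigma&\text{if }\eps_j=-1.\end{cases}$$
Thus $\iota_j(\Omega)$ consists of the points which, under the successive maps $C_1,\dots,C_m$, lie in $A^j$ both just before and just after the $j$-th step. By the claim, such a point is not in $A^h$ just before the $h$-th step for any $h>j$. So the sets $\iota_j(\Omega)$ are pairwise disjoint. They lie in the union of the shells, hence in $\Int B$.

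The maps $C_j$ and $C_j'$ differ only at points of $A^j$ whose image by $C_j$ is in $A^j$. A point outside $\bigcup_j\iota_j(\Omega)$ therefore has the same trajectory for both sequences of maps.

Now take a point $\iota_j(z)$. By the claim, its two trajectories agree before the $j$-th step. After that step, the trajectory for $\sigma s$ is at $Q_j\sigma s(z)$ if $\eps_j=1$, and at $Q_js^{-1}(z)$ if $\eps_j=-1$. In both cases this is where the trajectory of $\iota_j(s^{\eps_j}z)$ for $\sigma$ is at the same moment. This point lies in $A^j$, so by the claim the remaining steps agree. This proves \eqref{e.variation}.

Finally, on $U$ we have
$$\iota_j=(C_{j-1}\cdots C_1)^{-1}Q_j,\qquad J_B(\sigma)\iota_j=P\,C_m\cdots C_{j+1}\,Q_j .$$
By the claim, each of these is a composition of a bounded number of the radial maps $P,Q_h^{\pm1}$ and of the maps $\sigma^{\pm1}|_B$. This gives the Lipschitz bound.
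\end{proof}

The proof uses only the form \eqref{e.J}. Exchanging the poles, we get the same statement for $J_Z(\tau t)$ when $\tau^{\pm1}(Z)\subset A$ and $t$ is supported in $A\setminus\tau^{-1}(Z)$. We take $C$ to work for both statements.

\section{Homeomorphisms: Proof of Theorem \ref{teoA}}\label{s.homeo}

Here $\cG=\Homeo_+(S^n)$. The identity is a value of every word, so we fix $f\neq\id$. Fix also $0<\eta<1/C$.

\begin{lema}\label{l.normal}
After conjugating $f$ we may assume that:
\begin{enumerate}
\item $f^{\pm1}(B\cup Z)\subset A$;
\item $fB\cup f^{-1}B$ is disjoint from $fZ\cup f^{-1}Z$;
\item $fB$ and $f^{-1}B$ are either disjoint or equal;
\item $f$ and $f^{-1}$ are $\eta$-Lipschitz on $B$ and on $Z$.
\end{enumerate}
\end{lema}

\begin{proof}
If $f^2\neq\id$, let $\mathcal I=\{-1,0,1\}$. If $f^2=\id$, let $\mathcal I=\{0,1\}$. In both cases there are points $z,z'$ such that the points $f^iz$ and $f^iz'$, for $i\in\mathcal I$, are all distinct. Take smooth embeddings $\phi$ of $B$ and $\phi'$ of $Z$ onto small balls around $z$ and $z'$, so that all the $f^i\phi$ and $f^i\phi'$ have disjoint images.

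By Theorem \ref{t.disc} there is $h\in\cG$ such that $h\phi$ and $h\phi'$ are the inclusions of $B$ and $Z$, while for $i\neq0$ in $\mathcal I$ the maps $hf^i\phi$ and $hf^i\phi'$ are $\eta$-Lipschitz embeddings with disjoint images in $A$. Then $hfh^{-1}$ has the required properties. In the second case, recall that $f^{-1}=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
Put $f$ in the form given by Lemma \ref{l.normal}. By Theorem \ref{t.disc} applied in $S^n\setminus Z$, there is $\sigma\in\cG$ such that
$$\sigma=f\ \text{ on } B\cup f^{-1}B,\qquad \sigma=\id\ \text{ on } Z\cup f^{-1}Z.$$
Let $\tau=f\sigma^{-1}$. Then $\tau$ is the identity on $B\cup fB$, and
$$\sigma^{\pm1}=f^{\pm1}\ \text{ on } B,\qquad \tau^{\pm1}=f^{\pm1}\ \text{ on } Z.$$
So Proposition \ref{p.variation}, with its Lipschitz bound, applies to $\sigma$ with $U=f^{-1}Z$ and to $\tau$ with $U=fB$.

Let $\cG_B$ and $\cG_Z$ be the groups of homeomorphisms supported in $B$ and in $Z$. They are complete for the metric
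$$d(g,g')=\max\{\,d_{C^0}(g,g'),\ d_{C^0}(g^{-1},g'^{-1})\,\}.$$
For $a\in\cG_B$ and $b\in\cG_Z$, let
$$s_b=f^{-1}bf,\qquad t_a=faf^{-1}.$$
These are supported in $f^{-1}Z$ and $fB$, so they commute with $\sigma$ and $\tau$ respectively. Also $t_a$ commutes with $b$. Hence
$$(\tau t_a)(\sigma s_b)=t_a\,f\,s_b=t_a\,b\,f=b\,f\,a.$$
By Proposition \ref{p.model},
\begin{equation}\label{e.value}
J_Z(\tau t_a)\,b\,f\,a\,J_B(\sigma s_b)\quad\text{is a value of }w.
\end{equation}

We claim that for $b,b'\in\cG_Z$,
\begin{equation}\label{e.contr}
d\big(J_B(\sigma s_b),J_B(\sigma s_{b'})\big)\leq C\eta\;d(b,b').
\end{equation}
By \eqref{e.variation}, the two maps agree outside the sets $\iota_jf^{-1}(Z)$. For $z\in Z$, the map $J_B(\sigma s_b)$ sends
$$\iota_jf^{-1}(z)\ \longmapsto\ J_B(\sigma)\,\iota_jf^{-1}(b^{\eps_j}z),$$
and its inverse sends
$$J_B(\sigma)\,\iota_jf^{-1}(z)\ \longmapsto\ \iota_jf^{-1}(b^{-\eps_j}z).$$
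Both $\iota_jf^{-1}$ and $J_B(\sigma)\iota_jf^{-1}$ are $C\eta$-Lipschitz on $Z$, which proves \eqref{e.contr}. In the same way, $a\mapsto J_Z(\tau t_a)$ is $C\eta$-Lipschitz.

Inversion is an isometry of $d$. Therefore
$$(a,b)\ \longmapsto\ \big(J_B(\sigma s_b)^{-1},\ J_Z(\tau t_a)^{-1}\big)$$
is a contraction of $\cG_B\times\cG_Z$ with the maximum metric. At its fixed point, the value in \eqref{e.value} equals $f$.
\end{proof}

\section{Diffeomorphisms: Proof of Theorem \ref{teoB}}\label{s.diff}

In this section $n\geq3$, $\cG=\Diff_0(S^n)$, all balls are smooth and closed, and $f\in\cG$ has order infinite or at least $10$.

There is a point $z$ such that $z,fz,\dots,f^9z$ are distinct. Otherwise all orbits have at most nine points, and $f$ has finite order. Then $f$ is an isometry of some Riemannian metric, so each of its nontrivial powers has a nowhere dense fixed set. Some orbit then has as many points as the order of $f$, a contradiction.

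\subsection{Cancellation along an orbit}

\begin{lema}\label{l.chain}
Let $g\in\cG$ and let $X$ be a ball such that $X,gX,\dots,g^NX$ are pairwise disjoint. Let $v_0,\dots,v_N\in\cG$ be supported in $X$ and satisfy $v_N\cdots v_0=\id$. Then
$$g\prod_{i=0}^Ng^iv_ig^{-i}=\kappa\,g\,\kappa^{-1}$$
for some $\kappa\in\cG$ supported in $gX\cup\dots\cup g^NX$.
\end{lema}

\begin{proof}
Take $\kappa=\prod_{i=1}^Ng^i(v_{i-1}\cdots v_0)g^{-i}$. Then $g^{-1}\kappa g=\prod_{i=0}^{N}g^i(v_i\cdots v_0)g^{-i}$, the last factor being trivial. So $g^{-1}\kappa g\kappa^{-1}=\prod_{i=0}^Ng^iv_ig^{-i}$.
\end{proof}

\subsection{A displaced ball which returns}

We will apply Lemma \ref{l.chain} to errors located in $B$. For this, $B$ must contain two pieces of one orbit. This is the only place where $n\geq3$ is used.

\begin{lema}\label{l.position}
After conjugating $f$, and writing $B_i=f^iB$, there are balls $\Delta$ and $X$ such that:
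\begin{enumerate}
\item $B\cap B_i=\emptyset$ for $i=1,2,3$;
\item $\Delta,f\Delta,\dots,f^6\Delta$ are pairwise disjoint, and $\Delta\cup f^6\Delta\subset\Int B$;
\item the balls $Z,\ f^{-1}Z,\ X,\ fX,\dots,f^8X$ are pairwise disjoint, and disjoint from $B_{-2}\cup B_{-1}\cup\dots\cup B_3$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $O$ be the component of $S^n\setminus\Fix(f^6)$ containing $z$. By Theorem \ref{t.BK}, $f^6z\in O$. Join $z$ to $f^6z$ by a smooth embedded arc $\alpha$ in $O$.

Let $i\in\{1,2,3\}$. Since $i$ divides $6$, the map $f^i$ has no fixed point on $\alpha$. By the choice of $z$, it sends no endpoint of $\alpha$ to an endpoint. The graph of $f^i$ has codimension $n>2$ in $S^n\times S^n$, while pairs of points of $\alpha$ depend on two parameters. So, by general position, after a small perturbation fixing the endpoints we have $\alpha\cap f^i\alpha=\emptyset$ for $i=1,2,3$.

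The points close to $z$ also have at least ten distinct iterates, and a finite union of smooth arcs is nowhere dense. So we can choose $p$ and $p'$ close to $z$ such that $p',f^{-1}p',p,fp,\dots,f^8p$ are distinct and avoid the arcs $f^i\alpha$ for $-2\leq i\leq3$. Take a thin ball around $\alpha$ and small balls around $p'$, $p$ and $z$. These satisfy the conditions required of $B$, $Z$, $X$ and $\Delta$. By Theorem \ref{t.disc}, a conjugacy sends the first two to the standard balls $B$ and $Z$.
\end{proof}

From now on $f$ is in this position. By (i), the balls $B_{-2},B_{-1},B,B_1$ are pairwise disjoint. By Theorem \ref{t.disc} in $S^n\setminus Z$, there is $\sigma\in\cG$ which is the identity on $Z$ and agrees with $f$ on $B\cup B_{-1}$. It is displacing, with
$$\Omega:=\Omega(\sigma)=S^n\setminus(B\cup B_{-1}\cup Z).$$
The map $\tau=f\sigma^{-1}$ is the identity on $B$. Set
$$F=J_Z(\tau)\,f\,J_B(\sigma).$$
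Then $F=f$ outside $B\cup f^{-1}Z$, and $F=fJ_B(\sigma)$ on $B$.

A map supported in $\Omega$ commutes with $J_B(\sigma)$. So Propositions \ref{p.model} and \ref{p.variation} show that for every $s\in\cG$ supported in $\Omega$,
\begin{equation}\label{e.smoothvalue}
F\,s\prod_{j=1}^m\iota_j\,s^{\eps_j}\,\iota_j^{-1}\quad\text{is a value of }w.
\end{equation}

\subsection{Pairing the errors}

We now fix where the corrections will be made. The corrections themselves are chosen afterwards.

Choose a ball $E\subset\Omega$ which contains $B_{-2}\cup B_1\cup f^{-1}Z$ in its interior and is disjoint from $X,\dots,f^8X$. It exists by Theorem \ref{t.disc}. Fix an orientation preserving diffeomorphism $\theta:E\to X$, and define ten embeddings of $E$ in $\Omega$, with disjoint images, by
$$\theta_i=f^i\theta\quad(0\leq i\leq8),\qquad\theta_9=\text{the inclusion.}$$
Group the indices in five ordered pairs:
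$$\mathcal P=\{(9,8),\ (7,5),\ (6,4),\ (3,1),\ (2,0)\}.$$

\begin{lema}\label{l.pairing}
There are a conjugate $g\in\cG$ of $f$ and a ball $\Delta'$ such that:
\begin{enumerate}
\item $F^{-1}g$ has compact support in $\Int E$;
\item $g=f$ on $X\cup\dots\cup f^8X$;
\item $\Delta',g\Delta',\dots,g^6\Delta'$ are pairwise disjoint, and disjoint from $X\cup\dots\cup f^8X$;
\item for every $j$ and every $(i,i')\in\mathcal P$ we have $\iota_j\theta_i(E)\subset\Delta'$ and
$$g^6\,\iota_j\theta_i=\iota_j\theta_{i'}.$$
\end{enumerate}
\end{lema}

\begin{proof}
For each $j$ and each $(i,i')\in\mathcal P$ choose a smooth embedding $\phi_{j,i}:E\to\Int\Delta$, with pairwise disjoint images. The embeddings $\phi_{j,i}$ and $f^6\phi_{j,i}$ have pairwise disjoint images in $\Int B$. So do the embeddings $\iota_j\theta_i$ and $\iota_j\theta_{i'}$. By Theorem \ref{t.disc} there is $\chi\in\cG$, compactly supported in $\Int B$, such that
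$$\chi\,\phi_{j,i}=\iota_j\theta_i,\qquad\chi\,f^6\phi_{j,i}=\iota_j\theta_{i'}.$$
Define
$$h=\big(f^{-1}\chi f\big)\ \chi\ \big(f\,J_B(\sigma)\,\chi\,f^{-1}\big).$$
Its three factors are supported in the disjoint balls $B_{-1}$, $B$ and $B_1$. Put $g=hfh^{-1}$ and $\Delta'=\chi\Delta=h\Delta$.

We compute $g$. On $B_{-1}$ it equals $\chi\,f\,(f^{-1}\chi^{-1}f)=f=F$. On $B$ it equals
$$\big(fJ_B(\sigma)\chi f^{-1}\big)\,f\,\chi^{-1}=fJ_B(\sigma)=F.$$
Outside $B_{-2}\cup B_{-1}\cup B\cup B_1$ it equals $f$. This proves (ii). It also shows that $g=F$ outside $B_{-2}\cup B_1\cup f^{-1}Z$, which gives (i).

We have $g^\nu\Delta'=hf^\nu\Delta$, so these balls are pairwise disjoint for $0\leq\nu\leq6$. Moreover $f^\nu\Delta\subset B_\nu$ for $\nu\leq3$, and $f^\nu\Delta\subset B_{\nu-6}$ for $\nu\geq4$. The set $B_{-2}\cup\dots\cup B_3$ is invariant under $h$, so (iii) follows from Lemma \ref{l.position}(iii).

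Finally, $g^6=\chi f^6\chi^{-1}$ on $\Delta'$, and (iv) follows from the choice of $\chi$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{teoB}]
Let $g$ be given by Lemma \ref{l.pairing} and let $r=F^{-1}g$. By Theorem \ref{t.twocomm}, $r=[a,b][c,d]$ with $a,b,c,d\in\cG$ compactly supported in $\Int E$. Put
$$(v_9,v_8,\dots,v_0)=(r,\ r^{-1},\ a,\ b,\ a^{-1},\ b^{-1},\ c,\ d,\ c^{-1},\ d^{-1}).$$
Then
\begin{equation}\label{e.relations}
v_8v_7\cdots v_0=\id,\qquad v_{i'}=v_i^{-1}\ \text{ for all }(i,i')\in\mathcal P.
\end{equation}
We make the correction
$$s=r\,u,\qquad\text{where}\quad u=\prod_{i=0}^8\theta_iv_i\theta_i^{-1}.$$
It belongs to $\cG$ and is supported in $\Omega$. Since $Fr=g$, formula \eqref{e.smoothvalue} says that $g\,u\,\Pi$ is a value of $w$, where
$$\Pi=\prod_{j=1}^m\prod_{i=0}^9(\iota_j\theta_i)\,v_i^{\eps_j}\,(\iota_j\theta_i)^{-1}.$$
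It remains to show that $gu\Pi$ is conjugate to $g$.

The factors of $\Pi$ have disjoint supports. Let $\Pi_0$ be the product of those for which $i$ is the first member of a pair in $\mathcal P$. By Lemma \ref{l.pairing}(iv) and \eqref{e.relations}, $\Pi_0$ is supported in $\Delta'$ and
$$\Pi=\Pi_0\cdot g^6\,\Pi_0^{-1}g^{-6}.$$
Lemma \ref{l.chain} gives $g\Pi=\kappa g\kappa^{-1}$, with $\kappa$ supported in $g\Delta'\cup\dots\cup g^6\Delta'$. By Lemma \ref{l.pairing}(iii), both $\Pi$ and $\kappa$ commute with $u$. Hence
$$g\,u\,\Pi=g\,\Pi\,u=\kappa\,(gu)\,\kappa^{-1}.$$

By Lemma \ref{l.pairing}(ii), $\theta_i=g^i\theta$ for $0\leq i\leq8$. Thus
$$u=\prod_{i=0}^8g^i(\theta v_i\theta^{-1})g^{-i}.$$
By the first identity in \eqref{e.relations} and Lemma \ref{l.chain}, $gu$ is conjugate to $g$.

So $g$ is a value of $w$, and therefore so is $f$. The statement about proper powers is Proposition \ref{p.powers}.
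\end{proof}

\section{The remaining smooth cases}\label{s.further}

The hypothesis on the order in Theorem \ref{teoB} is used only to find the disjoint balls of Lemma \ref{l.position}. We have not tried to optimize the number $10$. Some restriction is unavoidable with this method. Errors are cancelled by placing two of them on one orbit inside $B$, and a ball displaced by an involution cannot contain two points of one orbit.

On $S^2$ the general position argument in Lemma \ref{l.position} fails, since an arc from $z$ to $f^6z$ may be forced to cross its image. The rest of \S\ref{s.diff} does not use the dimension, so the conclusion of Theorem \ref{teoB} holds for every $f\in\Diff_0(S^2)$ which can be put in the position described in that lemma.

In all the cases left open, Theorem \ref{teoA} solves $w=f$ by homeomorphisms. We do not know whether it can always be solved by diffeomorphisms.

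\begin{thebibliography}{BIP}

\bibitem[AH]{AH} S. A. Adeleke, W. C. Holland, \emph{Representation of order automorphisms by words}, Forum Math. 6 (1994).

\bibitem[An]{An} R. D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958).

\bibitem[Br]{Br} S. D. Brodski\u{\i}, \emph{Equations over groups, and groups with one defining relation}, Sibirsk. Mat. Zh. 25 (1984).

\bibitem[BK]{BK} M. Brown, J. M. Kister, \emph{Invariance of complementary domains of a fixed point set}, Proc. Amer. Math. Soc. 91 (1984).

\bibitem[BIP]{BIP} D. Burago, S. Ivanov, L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, in Groups of diffeomorphisms, Adv. Stud. Pure Math. 52 (2008).

\bibitem[BH]{BH} R. G. Burns, V. W. D. Hale, \emph{A note on group rings of certain torsion-free groups}, Canad. Math. Bull. 15 (1972).

\bibitem[DM]{DM} R. Dougherty, J. Mycielski, \emph{Representations of infinite permutations by words (II)}, Proc. Amer. Math. Soc. 127 (1999).

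\bibitem[DT]{DT} M. Droste, J. K. Truss, \emph{On representing words in the automorphism group of the random graph}, J. Group Theory 9 (2006).

\bibitem[DH]{DH} A. J. Duncan, J. Howie, \emph{The genus problem for one-relator products of locally indicable groups}, Math. Z. 208 (1991).

\bibitem[Ho]{Ho} J. Howie, \emph{On locally indicable groups}, Math. Z. 180 (1982).

\bibitem[Ki]{Ki} R. C. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969).

\bibitem[LW]{LW} L. Louder, H. Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. 60 (2017).

\bibitem[Ly]{Ly} R. C. Lyndon, \emph{Words and infinite permutations}, in Mots, Herm\`es, Paris (1990).

\bibitem[My]{My} J. Mycielski, \emph{Representations of infinite permutations by words}, Proc. Amer. Math. Soc. 100 (1987).

\bibitem[Pa]{Pa} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960).

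\bibitem[Qu]{Qu} F. Quinn, \emph{Ends of maps. III: Dimensions 4 and 5}, J. Differential Geom. 17 (1982).

\bibitem[Si]{Si} D. M. Silberger, \emph{Are primitive words universal for infinite symmetric groups?}, Trans. Amer. Math. Soc. 276 (1983).

\bibitem[Th]{Th} A. Thom, \emph{Convergent sequences in discrete groups}, Canad. Math. Bull. 56 (2013).

\bibitem[Thu]{Thu} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974).

\bibitem[Ts1]{Ts1} T. Tsuboi, \emph{On the uniform perfectness of diffeomorphism groups}, in Groups of diffeomorphisms, Adv. Stud. Pure Math. 52 (2008).

\bibitem[Ts2]{Ts2} T. Tsuboi, \emph{Homeomorphism groups of commutator width one}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[We]{We} C. M. Weinbaum, \emph{On relators and diagrams for groups with one defining relation}, Illinois J. Math. 16 (1972).

\end{thebibliography}

\end{document}
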